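# Shape of timefront segments at finite frequency in range-dependent acoustic waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean intensity of a sound pulse in a deep ocean waveguide with weak random inhomogeneities is derived from the one-way wave equation. The ranges considered are those at which the width of a timefront segment becomes comparable with the distance between segments. It is proved that, in a specified window of frequencies, the mean intensity in the time-depth plane tends to the unperturbed timefront convolved with an explicit kernel. The kernel is the distribution of a quadratic functional of a random walk in mode number. It gives the whole shape of a segment and its dependence on frequency, and the known ray estimates of bias and widening follow as its high-frequency limit. The bias is independent of frequency, while the variance exceeds the ray value by a term proportional to range cubed over frequency squared. The kernel has a sharp edge at the unperturbed arrival time, and at finite frequency part of the energy stays exactly on this edge.

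## 1. Introduction

We study a sound pulse travelling over a long range in a deep ocean waveguide, where internal waves add a weak random perturbation to a smooth sound speed profile. Rays in such a medium are chaotic. Yet the timefront, the pattern of arrivals in the time-depth plane, keeps much of its unperturbed structure.

Virovlyansky [1] explained this using action-angle variables. Take a perturbed and an unperturbed ray with the same end points and the same identifier (launch direction and number of turning points). At long range the main formula of [1] gives the difference of their travel times as

$$\Delta\tau\simeq\frac{\omega'}{2c_r}\int_0^r (I-\bar I)^2\,d\rho. \tag{1}$$

Here $I$ and $\bar I$ are the two actions, $\omega(I)$ is the spatial frequency of ray oscillations, and $c_r$ is a reference sound speed. Modelling $I$ by a Wiener process with diffusivity $B$, he estimated the bias and spread of a timefront segment as

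$$\langle\Delta\tau\rangle=\frac{\omega'Br^2}{12c_r},\qquad \sigma_{\rm ray}=\frac{|\omega'|Br^2}{6\sqrt5\,c_r}. \tag{2}$$

Beron-Vera and Brown [2] obtained Eq. (1) for piecewise constant actions. The Wiener model was later extended to other ray statistics and to modal pulses [3–5]. These results are approximate, and Eq. (2) contains no frequency. A ray-based formula for mode amplitudes [6] does contain it, but relies on first-order perturbation of the eikonal.

Wave theories have followed other routes. Path-integral theory expands about a single unperturbed ray [7]. For a homogeneous background, pulse shapes have long been expressed through quadratic functionals of Brownian motion [8]. Coupled-mode transport theory [9,10] yields equations for cross-mode, cross-frequency moments, which are solved numerically to predict mean timefronts [11]. The rigorous theory of Garnier and Papanicolaou [12] represents modal travel times by a jump process on the modes. It keeps the number of modes fixed and does not resolve ray arrivals. We know of no earlier derivation of the shape of a segment from the wave equation at the ranges considered here.

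Our objective is to give such a derivation, with proof. Let $\epsilon$ be the size of the perturbation and $k$ the carrier wavenumber. For $r\sim\epsilon^{-1}$ and $\epsilon^{-1/2}\lesssim k\ll\epsilon^{-2/3}$, we show that Eq. (1) describes the mean intensity of the wave field, provided the action is replaced by a random walk with steps that are multiples of $1/k$. This determines the full distribution of $\Delta\tau$. In particular, the bias in Eq. (2) is unchanged, but the variance becomes

$$\sigma^2=\sigma_{\rm ray}^2\left(1+\frac{3B_4}{2k^2B^2r}\right), \tag{3}$$

where $B_4\ge B$ is an explicit characteristic of the medium.

Section 2 describes the model. In Sec. 3 the wave dynamics is reduced to a random walk in mode number. Section 4 finds the arrival times produced by one path of this walk. The main theorem is stated and proved in Sec. 5 and applied to the timefront in Sec. 6. Section 7 summarizes the results and their limits. The Appendix concerns the standard properties of modes that we use.

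## 2. Timefronts in the presence of a weak perturbation

### 2.1 Wave equation and action-angle variables

Let $r$ be range, $z\in\mathbb R$ depth, and $T=c_rt$. A harmonic component with reference wavenumber $\kappa$ obeys

$$i\partial_ru=\kappa\,[\,g(L_\kappa)+\epsilon V(r,z)\,]\,u,\qquad L_\kappa=-\frac{1}{2\kappa^2}\partial_z^2+U(z). \tag{4}$$

Here $U=(1-n_0^2)/2$, $n_0$ is the background refractive index, and $\epsilon V=-\delta n$. The choice $g(E)=E-1$ gives the standard parabolic equation. The choice $g(E)=-\sqrt{1-2E}$ for $E<1/2$ gives the Hamiltonian $-\sqrt{n_0^2-p^2}-\delta n$ used in [1]. We allow any real Borel function $g$ that is smooth, with $g'>0$, at the energies specified below.

Write $\kappa=k+q$. The envelope of the pulse at range $r$ is

$$\psi(z,T)=(2\pi)^{-1/2}\int u(r,z;k+q)\,e^{-iqT}\,dq. \tag{5}$$

This transform is unitary, and we use it to identify functions of $q$ with functions of $T$.

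We assume that $U$ is smooth and bounded together with its derivatives. We consider a closed interval of energies $E$ lying below $\liminf_{|z|\to\infty}U$. For these energies $\{U<E\}$ is assumed to be a single interval $(z_{\min},z_{\max})$, with $U=E$ only at its ends and $U'\neq0$ there. Put

$$G(I,z)=\int_{z_{\min}}^z\sqrt{2(E-U)}\,dz',\qquad \theta(I,z)=\partial_IG, \tag{6}$$

where the action $I$ is defined by $G=\pi I$ at $z=z_{\max}$. Let $\mathcal I$ be the resulting interval of actions, $H_0(I)=g(E(I))$, and $\omega=H_0'>0$. We assume that $\omega'\ne0$ on $\mathcal I$.

### 2.2 Environmental model

The perturbation is a finite sum of vertical modes,

$$V(r,z)=\sum_a w_a(r)f_a(z). \tag{7}$$

The $f_a$ are real, smooth, and bounded together with their derivatives. The $w_a$ are independent stationary Gaussian processes with zero mean and continuous covariances $K_a$ satisfying $\int(1+|t|)|K_a(t)|\,dt<\infty$. We do not assume that the medium is delta-correlated. Angular brackets denote averages.

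For integer $j$ define

$$f_{aj}(I)=\frac1\pi\int_0^\pi f_a(z(I,\theta))\cos j\theta\,d\theta,\qquad \Gamma_j(I)=\sum_af_{aj}^2\int_{-\infty}^\infty K_a(t)\cos(j\omega t)\,dt. \tag{8}$$

The $f_{aj}$ and their derivatives decrease faster than any power of $j$. Also $\Gamma_j=\Gamma_{-j}\ge0$, and $\sum_j|\Gamma_j'|$ is bounded. Put

$$B=\epsilon^2\sum_jj^2\Gamma_j,\qquad B_4=\epsilon^2\sum_jj^4\Gamma_j. \tag{9}$$

Then $B$ is the integral of the correlation function of $\epsilon\,\partial_\theta V$ along an unperturbed ray, which is the diffusivity of [1].

### 2.3 Modes and source

Fix a source depth $z_s$ and a closed interval $Z$ of receiver depths, both strictly between the turning points for all $I\in\mathcal I$. Let $\phi_m$ and $E_m$ be the real normalized eigenfunctions and the eigenvalues of $L_\kappa$. Put $I_m=(m+\frac12)/\kappa$ and $A=(\partial_z\theta/2\pi)^{1/2}$. The following standard results [13–15] hold uniformly for $I_m$ in compact subsets of the interior of $\mathcal I$ (see the Appendix).

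**(M1)** There is a smooth function $H_2$ such that $g(E_m)=H_0(I_m)+\kappa^{-2}H_2(I_m)+O(\kappa^{-4})$.

**(M2)** With a suitable choice of sign, for $z\in Z$ and for $z=z_s$,

$$\phi_m(z)=A(I_m,z)\sum_{\sigma=\pm}e^{i\sigma[\kappa G(I_m,z)-\pi/4]}+O(\kappa^{-1}).$$

**(M3)** For every $N$ and $I_{m+j}\in\mathcal I$,

$$(\phi_{m+j},f_a\phi_m)=f_{aj}(I_m)+O\big(\kappa^{-1}(1+|j|)^{-N}\big).$$

The part of $f_a\phi_m$ orthogonal to these modes has norm $O(\kappa^{-N})$.

**(M4)** $\|\partial_\kappa\phi_m\|=O(1)$.

The source emits a smooth pulse $s(T)$ supported in an interval of fixed length $\ell$. Its spectrum $\hat s$ is defined as in Eq. (5). For $|q|\le k/2$ the starting field is

$$u(0)=\hat s(q)\,\kappa^{-1/2}\sum_m\sum_{\sigma=\pm}\alpha_\sigma(I_m)\,e^{i\sigma[\kappa G(I_m,z_s)-\pi/4]}\,\phi_m, \tag{10}$$

and it is zero for other $q$. The smooth functions $\alpha_\pm$ are supported in the interior of $\mathcal I$ and describe upward and downward radiation. By (M2), the case $\alpha_+=\alpha_-$ is a point source with a limited fan of launch angles.

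### 2.4 Unperturbed timefront

Label the unperturbed eigenrays by $\nu=(N,\sigma,\sigma')$, where $N$ is an integer and $\sigma,\sigma'=\pm$. This is equivalent to specifying the identifier. The action $\bar I_\nu$ of the eigenray is the stationary point in $\mathcal I$, if there is one, of

$$S_\nu(I)=2\pi NI+\sigma G(I,z_s)+\sigma'G(I,z)-rH_0(I). \tag{11}$$

For large $r$ it is unique, since $S_\nu''=-r\omega'+O(1)$. The arrival time and the energy of the eigenray are

$$T_\nu=S_\nu(\bar I_\nu)+\frac{rH_2(\bar I_\nu)}{k^2},\qquad e_\nu=\frac{2\pi\,|\alpha_\sigma(\bar I_\nu)|^2A^2(\bar I_\nu,z)}{r\,|\omega'(\bar I_\nu)|}. \tag{12}$$

The term with $H_2$ is a diffraction correction, present also when $V=0$. For fixed $\sigma,\sigma'$, consecutive $\bar I_\nu$ differ by an amount of order $1/r$, and consecutive $T_\nu$ differ by $2\pi\bar I_\nu+o(1)$.

We assume that the *unperturbed* arrivals are resolved:

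**(R)** For $z\in Z$, the times $T_\nu$ of distinct eigenrays with $e_\nu\ne0$ differ by more than $\ell$.

If the source radiates only upward, the gaps between arrivals tend to $2G$ and $2\pi I-2G$, so (R) holds for every sufficiently short pulse. The broadened segments may overlap.

We study the limit

$$\epsilon\to0,\qquad \epsilon r=\text{const},\qquad k\epsilon^{1/2}\ge\text{const}>0,\qquad k\epsilon^{2/3}\to0. \tag{13}$$

At these ranges the width in Eq. (2) is comparable with the spacing of segments. Introduce

$$\lambda=k\epsilon,\qquad \gamma=\lambda^2r,\qquad \delta=k^{-1/2}.$$

The parameter $\gamma$ measures the number of scattering events. It is bounded below and may tend to infinity. Equation (13) implies

$$\gamma\delta\to0,\qquad \lambda\ll\delta,\qquad k^{-1}\lesssim\epsilon^{1/2}\ll\delta,\qquad k\ll r\lesssim k^2. \tag{14}$$

## 3. Stochastic dynamics of mode amplitudes

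### 3.1 Division of the source into narrow beams

Equation (4) conserves the $L^2$ norm, and for any two fields

$$\big\||\psi_1|^2-|\psi_2|^2\big\|_{L^1}\le\|\psi_1-\psi_2\|\,(\|\psi_1\|+\|\psi_2\|). \tag{15}$$

A small change of the source therefore causes a small change of the intensity. We make two such changes, controlled by a number $\eta>0$ that will be sent to zero last. Constants $C$ and $c>0$ may depend on $\eta$, while constants $C_0$ do not. The symbols $O$ and $o$ refer to the limit (13) at fixed $\eta$.

**(i) Frequency band.** Replace $s$ by a pulse $s_\eta$ with a smooth spectrum supported in some interval $|q|\le q_0$, and with $|s-s_\eta|\le\eta/(1+T^2)$.

**(ii) Beams.** Take smooth functions $\chi$ and $\zeta$ with values in $[0,1]$ and supports in $(-\frac12,\frac12)$. Let $\chi(y)=1$ for $|y|\le\frac12-\eta$, and let $\zeta=1$ near the support of $\chi$. For integer $b$ put $I^b=b\delta$, $\chi_b(I)=\chi((I-I^b)/\delta)$, and define $\zeta_b$ likewise. Replace $\alpha_\sigma$ by $\sum_b\chi_b\alpha_\sigma$. There are $O(1/\delta)$ nonzero beams, and all estimates below are uniform in $b$.

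These changes alter the field by at most $C_0\eta^{1/2}$ in norm. Until Sec. 5, $u$ denotes the altered field.

### 3.2 Freezing of the coupling coefficients

With beam $b$ we associate amplitudes $v_{b,m}(\rho,q)$, $m\in\mathbb Z$, where $\rho$ is the running range. They form a vector $v_b$ in $L^2(dq;\ell^2)$. At $\rho=0$ they equal the mode amplitudes of the beam, so $\|v_b\|^2\le C_0\delta$. They evolve according to

$$i\frac{dv_b}{d\rho}=\Big[\Lambda_b+\lambda\sum_aw_a(\rho)\,\mathsf f_{ab}\Big]v_b,\qquad \mathsf f_{ab}=\sum_jf_{aj}(I^b)R^j, \tag{16}$$

where $R$ raises the mode number by one.

The operator $\Lambda_b$ is diagonal. For $|(m+\frac12)/k-I^b|<\delta/2$ its entries are

$$\Lambda_{b,m}=\kappa H_0(I_m)+\kappa^{-1}H_2(I_m).$$

Outside this window they are continued linearly in $m$ with slope $\omega(I^b)$. Hence, for all $m$ and all $|q|\le q_0$,

$$|\Lambda_{b,m+1}-\Lambda_{b,m}-\omega(I^b)|\le C\delta. \tag{17}$$

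The amplitudes are converted to a field by

$$\mathcal J_bv=\sum_m\zeta_b(I_m)\,v_m\,\phi_m. \tag{18}$$

The operators $\mathcal J_b$ have norm at most one and mutually orthogonal ranges. Put $\psi_b=\mathcal J_bv_b(r)$.

**Lemma 1.** $\big\langle\|u(r)-\sum_b\psi_b\|^2\big\rangle^{1/2}\le C\gamma\delta$.

*Proof.* Let $v$, $\Lambda$ and $\mathsf f_a$ be the direct sums over $b$, and let $\mathcal Jv=\sum_b\mathcal J_bv_b$. Then $\mathcal Jv(0)=u(0)$. By (M1),

$$\|\kappa g(L_\kappa)\mathcal J-\mathcal J\Lambda\|\le Ck^{-3}.$$

The matrix element of $f_a\mathcal J-\mathcal J\mathsf f_a$ from the component $(b,m)$ to the mode $m+j$ is

$$\zeta_b(I_m)\big[(\phi_{m+j},f_a\phi_m)-f_{aj}(I^b)\big]+\big[\zeta_b(I_m)-\zeta_b(I_{m+j})\big]f_{aj}(I^b).$$

By (M3), and since $1/(k\delta)=\delta$, it is at most $C\delta(1+|j|)^{-2}$. For given $m$ and $j$ it is nonzero for at most two values of $b$. The components outside $\mathcal I$ are negligible by (M3). The Schur test and $\kappa/k=1+O(1/k)$ now show that

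$$\Delta_a=\kappa\epsilon f_a\mathcal J-\lambda\mathcal J\mathsf f_a\quad\text{satisfies}\quad\|\Delta_a\|\le C\lambda\delta.$$

Let $\mathcal U$ be the unitary propagator of Eq. (4). Duhamel's formula gives

$$u(r)-\mathcal Jv(r)=-i\sum_a\int_0^rw_a(\rho)X_a(\rho)\,d\rho+O(rk^{-3}),\qquad X_a=\mathcal U(r,\rho)\Delta_av(\rho).$$

Denote by $D_{a,t}$ the functional derivative with respect to $w_a(t)$. Applied to the propagator of Eq. (4) or (16), it inserts an operator of norm at most $C\lambda$ between unitary factors. So in every realization $X_a$ and its first two functional derivatives are bounded by $C\lambda\delta$, $C\lambda^2\delta$ and $C\lambda^3\delta$.

We use Gaussian integration by parts (the Furutsu–Novikov formula),

$$\langle w_a(\rho)\Phi\rangle=\int K_a(\rho-t)\,\langle D_{a,t}\Phi\rangle\,dt. \tag{19}$$

Applying it twice with $\Phi=(X_a(\rho),X_a(\rho'))$ gives

$$|\langle w_a(\rho)w_a(\rho')\Phi\rangle|\le C\lambda^2\delta^2\big(|K_a(\rho-\rho')|+\lambda^2\big).$$

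The integral of this bound over $\rho$ and $\rho'$ is at most $C\delta^2(\gamma+\gamma^2)$. Finally, $\gamma\ge c$ and $rk^{-3}\le C/k\le C\gamma\delta$. ∎

### 3.3 Approximation of the mode number by a random walk

For a given $I$, let $n(\rho)$ be the integer-valued random walk that starts at zero and makes jumps of size $j\neq0$ at the rate $\lambda^2\Gamma_j(I)$ per unit range. The variance of $n(r)/k$ is $Br$. For beam $b$ we take $I=I^b$ and assign to each path the vector $v_b^n$ with components

$$v^n_{b,\,m+n(r)}=v_{b,m}(0)\exp\Big(-i\int_0^r\Lambda_{b,\,m+n(\rho)}\,d\rho\Big). \tag{20}$$

The same path is used for all modes and all frequencies of the beam.

Write $P[v]$ for the operator $v\,(v,\cdot)$ on $L^2(dq;\ell^2)$. Its average contains all cross-mode and cross-frequency second moments. Let $\|\cdot\|_1$ be the trace norm.

**Lemma 2.** $\big\|\langle P[v_b(r)]\rangle-\langle P[v_b^n]\rangle\big\|_1\le C\gamma\delta\,\|v_b\|^2$. The first average is over the medium and the second over the walk.

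The proof follows the idea of weak-coupling limits for open quantum systems [16,17]. The estimate must remain useful when $\gamma\to\infty$.

*Proof.* Drop the index $b$, normalize $\|v\|=1$, and pass to the interaction picture by multiplying $v$ by $e^{i\Lambda\rho}$. Define $R_j(\rho)$ by

$$e^{i\Lambda\rho}R^je^{-i\Lambda\rho}=e^{ij\omega\rho}R_j(\rho).$$

These operators are unitary and $R_{-j}=R_j^*$. By Eq. (17), $\|dR_j/d\rho\|\le C\delta|j|$.

Put $\mathsf f_a(\rho)=\sum_jf_{aj}e^{ij\omega\rho}R_j(\rho)$, $P=P[v(\rho)]$ and $W=\langle P\rangle$. We have $dP/d\rho=-i\lambda\sum_aw_a[\mathsf f_a,P]$, so Eq. (19) gives the exact relation

$$\frac{dW}{d\rho}=-\lambda^2\sum_a\int_0^\rho K_a(t)\,\big\langle[\mathsf f_a(\rho),[\mathcal V\mathsf f_a(\rho-t)\mathcal V^*,P]]\big\rangle\,dt. \tag{21}$$

Here $\mathcal V$ is the interaction-picture propagator from $\rho-t$ to $\rho$. In particular, $\|dW/d\rho\|_1\le C\lambda^2$.

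We make three replacements in Eq. (21). First, replace $\mathcal V$ by $1$. Since $\langle\|\mathcal V-1\|\rangle\le C\lambda t$, this costs $C\lambda^3$ in trace norm. Second, replace $R_j(\rho-t)$ by $R_j(\rho)$, which costs $C\lambda^2\delta$. Third, extend the integral to infinity, which costs $C\lambda^2\sum_a\int_\rho^\infty|K_a|\,dt$. The sum of these errors, integrated over $0<\rho<r$, is at most $C(\gamma\lambda+\gamma\delta+\lambda^2)$. The right side of Eq. (21) becomes

$$-\lambda^2\sum_{a,j,j'}f_{aj}f_{aj'}\,e^{i(j+j')\omega\rho}\Big(\int_0^\infty K_a(t)e^{-ij'\omega t}dt\Big)\,[R_j,[R_{j'},W]]. \tag{22}$$

For $j'=-j$ the double commutator equals $2W-R_jWR_j^*-R_j^*WR_j$, which is even in $j$. These terms therefore sum to

$$\mathcal L(\rho)W=\lambda^2\sum_j\Gamma_j\,(R_jWR_j^*-W).$$

Let $\mathcal P(r,\rho)$ be the evolution generated by $\mathcal L$. Its expansion in the number of jumps shows that it is an average of conjugations by unitary operators. Hence it contracts the trace norm. The same expansion shows that $\mathcal P(r,0)W(0)$ is $\langle P[v^n]\rangle$ in the interaction picture.

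Apply Duhamel's formula with $\mathcal P$. It remains to bound the terms of Eq. (22) with $j+j'\ne0$. Apart from coefficients that decrease rapidly in $j$ and $j'$, they contribute

$$\lambda^2\int_0^re^{i(j+j')\omega\rho}\,\mathcal P(r,\rho)[R_j,[R_{j'},W]]\,d\rho.$$

The factor after the exponential is bounded. Its derivative in $\rho$ has trace norm at most $C(\lambda^2+\delta|j|+\delta|j'|)$. Since $\omega\ge c$, one integration by parts bounds the sum of these terms by $C(\lambda^2+\gamma\lambda^2+\gamma\delta)$. By Eq. (14), all the errors are $O(\gamma\delta)$. ∎

## 4. Travel times along a path in mode number

Put $\bar n=r^{-1}\int_0^rn\,d\rho$ and define

$$Y=\frac1{k^2}\int_0^r(n(\rho)-\bar n)^2\,d\rho,\qquad \Delta T(I)=\frac{\omega'(I)}2\,Y, \tag{23}$$

where $n$ is the walk with rates $\lambda^2\Gamma_j(I)$.

Call a path *regular* if $\max|n|/k\le\epsilon^{1/2}/\eta$. By Kolmogorov's inequality, irregular paths have probability at most $\eta^2Br/\epsilon\le C_0\eta^2$. Since $\epsilon^{1/2}\ll\delta$, a regular path keeps all occupied modes of beam $b$ in the region where $\zeta_b=1$.

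### 4.1 Field of a single path

Let $\psi_b^n=\mathcal J_bv_b^n$.

**Lemma 3.** For each regular path and each $z\in Z$ there are real phases $\vartheta_\nu$ such that, uniformly,

$$\Big\|\psi_b^n-\sum_\nu\chi_b(\bar I_\nu)\,e_\nu^{1/2}e^{i\vartheta_\nu}\,s\big(T-T_\nu-\Delta T(I^b)\big)\Big\|_{L^2(dT)}\le(C_0\eta+o(1))\,\delta^{1/2}.$$

*Proof.* **(i) Sum over modes.** Insert (M2) into Eqs. (18) and (20). There are $O(k\delta)$ terms with amplitudes $O(k^{-1/2})$, so the remainder in (M2) contributes $O(\delta k^{-1/2})$.

Put $x(\rho)=n(\rho)/\kappa$. Poisson summation in $m$ expresses the field at wavenumber $\kappa$ as $\hat s_\eta(q)$ times a sum over $\nu$. Up to constant phase factors, its terms are

$$\kappa^{1/2}\int(\chi_b\alpha_\sigma)(I)\,A(I+x(r),z)\,e^{i\kappa\Psi_\nu(I)}\,dI, \tag{24}$$

where

$$\Psi_\nu=2\pi NI+\sigma G(I,z_s)+\sigma'G(I+x(r),z)-\int_0^r(H_0+\kappa^{-2}H_2)(I+x(\rho))\,d\rho.$$

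Substitute $I=I^b+\delta y$ and write $\kappa\Psi_\nu=r\varphi_\nu(y)$. Then $\varphi_\nu''=-\omega'+o(1)$, and the higher derivatives of $\varphi_\nu$ are bounded. The amplitude has bounded derivatives in $y$, and the prefactor $\kappa^{1/2}\delta$ tends to one.

There are $O(r\delta)$ indices with $|\bar I_\nu-I^b|\le\delta$. We retain these and evaluate them by stationary phase with the large parameter $r$. The error is $O(r^{-3/2})$ for each.

For the other indices, $\Psi_\nu'=S_\nu'+O(r\epsilon^{1/2})$ gives $|\varphi_\nu'|\ge c$ on the support of the amplitude. Moreover, $\varphi_\nu'$ changes by an amount of order $1/(r\delta)$ when $N$ increases by one. Two integrations by parts bound the sum of these terms by $C\delta/r$. All errors so far are $o(\delta^{1/2})$.

**(ii) Stationary value.** Put $\bar x=\bar n/\kappa$, $\xi=x-\bar x$ and $\tilde I=I+\bar x$. Then

$$\kappa\Psi_\nu=\kappa\big[S_\nu(\tilde I)+\Pi(\tilde I,\kappa)\big]-2\pi N\bar n,$$

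where $\Pi$ collects the remaining terms. Expand them in $\xi=O(\epsilon^{1/2})$. The linear term in the integral of $H_0$ vanishes because $\int\xi\,d\rho=0$. This leaves

$$\Pi=-\frac{\omega'(\tilde I)}{2\kappa^2}\int_0^r(n-\bar n)^2d\rho-\frac{rH_2(\tilde I)}{\kappa^2}+\Pi_1. \tag{25}$$

The remainder $\Pi_1$ consists of end-point terms $O(|\xi|)$ and of integrals $O(r|\xi|^3+r\kappa^{-2}|\xi|)$. Since $\kappa\partial_\kappa\xi=-\xi$, the function $\Pi_1$ and all its derivatives under $\partial_{\tilde I}$ and $\kappa\partial_\kappa$ are $O(\epsilon^{1/2})$. The function $\Pi$ and the same derivatives of it are $O(1)$.

Since $|S_\nu''|\ge cr$, the stationary point satisfies

$$\tilde I^*=\bar I_\nu+O(1/r),\qquad \partial_\kappa\tilde I^*=O(1/(kr)).$$

Let $\Theta_\nu(\kappa)$ be the stationary value of $\kappa\Psi_\nu$. The term $2\pi N\bar n$ does not depend on $\kappa$, so

$$\Theta_\nu'=S_\nu(\tilde I^*)+\partial_\kappa(\kappa\Pi)(\tilde I^*,\kappa),\qquad \Theta_\nu''=O(1/k).$$

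Equations (12), (23) and (25) now give

$$\Theta_\nu'(k)=T_\nu+\Delta T(I^b)+O(\delta). \tag{26}$$

**(iii) Return to the time domain.** The stationary-phase amplitude of (24) varies by $O(r^{-1/2}k^{-1})$ over the band $|q|\le q_0$. Replace it by its value $c_\nu$ at $q=0$, and replace $\Theta_\nu$ by its linear part in $q$. Summed over the retained indices, the error is $O(\delta r^{1/2}/k)=O(\delta)$. Thus

$$\psi_b^n=\sum_\nu c_\nu\,s_\eta(T-\Theta_\nu'(k))+o(\delta^{1/2})\quad\text{in }L^2(dT).$$

The stationary value of $I$ is within $O(\epsilon^{1/2})=o(\delta)$ of $\bar I_\nu$. Hence

$$|c_\nu|=\chi_b(\bar I_\nu)\,e_\nu^{1/2}+o(r^{-1/2}).$$

For times $t_\nu$ separated by a fixed distance, the Schur test gives

$$\Big\|\sum_\nu\frac{d_\nu}{1+(T-t_\nu)^2}\Big\|^2_{L^2(dT)}\le C_0\sum_\nu d_\nu^2.$$

Apply this bound to each of the four families $(\sigma,\sigma')$. Correcting the moduli $|c_\nu|$ and removing the $O(\delta)$ term in Eq. (26) each cost $o(\delta^{1/2})$. Replacing $s_\eta$ by $s$ costs $C_0\eta\delta^{1/2}$. ∎

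The delay (23) is the expression found geometrically in [1,2]. Here it is the group delay of a wave whose mode number follows the path $n$.

### 4.2 Separation of the beams in time

Different beams arrive at different times. Their number tends to infinity, however, so the neglect of their interference needs a proof.

**Lemma 4.** $\big\|\langle|\sum_b\psi_b|^2\rangle-\sum_b\langle|\psi_b|^2\rangle\big\|_{L^1(dz\,dT)}\le C_0\eta+o(1)$.

*Proof.* The group slowness $F=I\omega-H_0$ is strictly monotonic, since $F'=I\omega'$. Define time windows $\tau_b(T)=\zeta_b(F^{-1}(T/r))$, extended by zero. They have disjoint supports, and $\tau_b=1$ within a distance $cr\delta$ of $rF(\operatorname{supp}\chi_b)$.

Multiplication by $T$ corresponds to $-i\partial_q$, and $-\partial_q\Lambda_{b,m}=F(I_m)+O(k^{-2})$ inside the window. For a regular path, differentiation of Eq. (20) gives

$$\big\|(T-rF(I_m|_{q=0}))\,v^n_{b,\,m+n(r)}\big\|\le Ck^{-1/2}\,r\epsilon^{1/2}.$$

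Divide by $cr\delta$ and sum the squares over the $O(k\delta)$ occupied modes. This yields $\|(1-\tau_b)v_b^n\|^2\le C\epsilon/\delta=o(\delta)$. Adding the irregular paths and using Lemma 2, we obtain

$$\sum_b\big\langle\|(1-\tau_b)v_b(r)\|^2\big\rangle\le C_0\eta^2+o(1). \tag{27}$$

Extend $\mathcal J_b$ to all $q$ by multiplying it by a smooth cutoff equal to one on $|q|\le q_0$. It has $O(k\delta)$ nonzero columns, so (M4) gives $\|\partial_q\mathcal J_b\|\le C(k\delta)^{1/2}$. Multiplication by $\tau_b$ is a convolution in $q$ whose kernel has first absolute moment $O(1/(r\delta))$. Therefore

$$\|[\tau_b,\mathcal J_b]\|\le\frac{C(k\delta)^{1/2}}{r\delta},\qquad \sum_b\|[\tau_b,\mathcal J_b]\|\,\|v_b\|\le\frac{Ck}{r}\to0.$$

We may thus replace $(1-\tau_b)\psi_b$ by $\mathcal J_b(1-\tau_b)v_b$. The latter vectors are mutually orthogonal. By Eq. (27), both

$$\Big\langle\Big\|\sum_b(1-\tau_b)\psi_b\Big\|^2\Big\rangle\quad\text{and}\quad\sum_b\big\langle\|(1-\tau_b)\psi_b\|^2\big\rangle$$

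are at most $C_0\eta^2+o(1)$. Disjointness of the windows gives $|\sum_b\tau_b\psi_b|^2=\sum_b|\tau_b\psi_b|^2$. The claim follows from Eq. (15) and the Cauchy–Schwarz inequality. ∎

## 5. Formula for the mean intensity

We return to the original source (10).

**Theorem.** Under the assumptions of Sec. 2, in the limit (13),

$$\int_Zdz\int dT\,\Big|\,\big\langle|\psi(z,T)|^2\big\rangle-\sum_\nu e_\nu\Big\langle\big|s\big(T-T_\nu-\Delta T(\bar I_\nu)\big)\big|^2\Big\rangle\Big|\longrightarrow0. \tag{28}$$

The first average is over the medium. The second is over the random walk of Sec. 3.3, with $\Delta T$ given by Eq. (23).

*Proof.* All errors below are measured in $L^1(Z\times\mathbb R)$. By Sec. 3.1 and Lemmas 1 and 4, $\langle|\psi|^2\rangle$ equals $\sum_b\langle|\psi_b|^2\rangle$ with an error of at most $C_0\eta^{1/2}+o(1)$.

For any function $h(z,T)$ with $|h|\le1$,

$$\int h\,|\mathcal J_bv|^2\,dz\,dT=\operatorname{tr}\big(\mathcal J_b^*h\mathcal J_b\,P[v]\big).$$

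So Lemma 2 lets us replace $\psi_b$ by $\psi_b^n$, with a total error $C\gamma\delta\to0$. Irregular paths contribute at most $C_0\eta^2$.

For regular paths we use Lemma 3. All pulses of one beam have the same shift, so by (R) they do not overlap, and the phases $\vartheta_\nu$ drop out of the intensity. With a further error $C_0\eta+o(1)$ we arrive at

$$\sum_b\sum_\nu\chi_b^2(\bar I_\nu)\,e_\nu\big\langle|s(T-T_\nu-\Delta T(I^b))|^2\big\rangle.$$

If $\chi_b(\bar I_\nu)\neq0$, the jump rates at $I^b$ and at $\bar I_\nu$ differ in total by at most $C\lambda^2\delta$. The two walks can therefore be coupled so that they coincide with probability at least $1-C\gamma\delta$. The two values of $\omega'$ differ by $O(\delta)$, and $\langle Y\rangle\le Br^2=O(1)$. Hence $\Delta T(I^b)$ may be replaced by $\Delta T(\bar I_\nu)$ with an error $o(1)$.

Finally, the $\bar I_\nu$ are spaced by amounts of order $1/r\ll\eta\delta$. Replacing $\sum_b\chi_b^2$ by one therefore costs $C_0\eta+o(1)$. The upper limit of the left side of Eq. (28) is thus at most $C_0\eta^{1/2}$, and $\eta$ is arbitrary. ∎

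The sum in Eq. (28) has of order $r$ terms, each with energy of order $1/r$. The theorem therefore describes individual segments, apart from a vanishing fraction of the energy. No smoothing over depth or over neighboring segments is involved.

## 6. Analytical description of a timefront segment

By Eq. (28), each segment is the emitted intensity convolved with the distribution of $\Delta\tau=\omega'Y/(2c_r)$. We call this distribution the kernel. The moments and tails below are those of the kernel. We assume $B>0$.

### 6.1 Laplace transform and the ray limit

Put $x=n/k$. Writing $x(\rho)$ as the sum of its jumps gives

$$Y=\iint\mathcal C(\rho,\rho')\,dx(\rho)\,dx(\rho'),\qquad \mathcal C=\min(\rho,\rho')-\frac{\rho\rho'}{r}. \tag{29}$$

The function $\mathcal C$ is the covariance of a Brownian bridge $\beta$ on $[0,r]$. For $\mu\ge0$, $e^{-\mu Y}$ is therefore the average over $\beta$ of $\exp(i\sqrt{2\mu}\int\beta\,dx)$. The same device is used for the one-dimensional Coulomb gas [18]. Averaging first over the walk, we obtain

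$$\langle e^{-\mu Y}\rangle=\Big\langle\exp\Big(-\int_0^r\Xi\big(\sqrt{2\mu}\,\beta(\rho)\big)\,d\rho\Big)\Big\rangle,\qquad \Xi(y)=k^2\epsilon^2\sum_j\Gamma_j\Big(1-\cos\frac{jy}{k}\Big). \tag{30}$$

If $x$ is replaced by the Wiener process of [1], then $\Xi$ becomes $By^2/2$. Denote the corresponding functional by $Y_{\rm ray}$. The ratio $Y_{\rm ray}/(Br^2)$ has the Cramér–von Mises distribution [19], so

$$\langle e^{-\mu Y_{\rm ray}}\rangle=\left(\frac{r\sqrt{2\mu B}}{\sinh(r\sqrt{2\mu B})}\right)^{1/2}. \tag{31}$$

We have $0\le By^2/2-\Xi(y)\le B_4y^4/(24k^2)$ and $\int_0^r\langle\beta^4\rangle\,d\rho=r^3/10$. It follows that

$$0\le\langle e^{-\mu Y}\rangle-\langle e^{-\mu Y_{\rm ray}}\rangle\le\frac{\mu^2B_4r^3}{60k^2}. \tag{32}$$

For fixed $\mu$ the right side is $O(1/\gamma)$, uniformly in $I$. The map $t\mapsto|s(\cdot-t)|^2$ is bounded and Lipschitz into $L^1$, so closeness in distribution is enough to replace $Y$ in Eq. (28). This proves the following statement.

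**Corollary.** If $\epsilon^{-1/2}\ll k\ll\epsilon^{-2/3}$, Eq. (28) holds with $Y$ replaced by $Y_{\rm ray}$.

In this window the Wiener model of [1] is asymptotically exact for the mean intensity of the wave field. When $k\sim\epsilon^{-1/2}$, the kernel differs from the ray kernel at leading order, as we now show.

### 6.2 Bias and widening

Expand Eq. (30) to second order in $\mu$, using

$$\int_0^r\mathcal C(\rho,\rho)\,d\rho=\frac{r^2}{6},\qquad \int_0^r\mathcal C(\rho,\rho)^2d\rho=\frac{r^3}{30},\qquad \iint\mathcal C^2\,d\rho\,d\rho'=\frac{r^4}{90}.$$

This gives

$$\langle\Delta\tau\rangle=\frac{\omega'Br^2}{12c_r},\qquad \sigma^2=\Big(\frac{\omega'}{2c_r}\Big)^2\Big(\frac{B^2r^4}{45}+\frac{B_4r^3}{30k^2}\Big). \tag{33}$$

The bias is that of Eq. (2), and the variance is that of Eq. (3). Since $B_4\ge B$, the variance exceeds its ray value by a fraction of at least $3/(2k^2Br)$, whatever the spectrum of the inhomogeneities.

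To indicate the size of this effect, take $B=1.5\times10^{-7}$ km and $r=3000$ km from [1], with $c_r=1.5$ km/s. Then $k^2Br$ is about 5 at 25 Hz and about 44 at 75 Hz. At 25 Hz, Eq. (3) gives an excess of at least 30%. At 75 Hz it doubles the variance if $B_4/B\approx30$, which corresponds to jumps of five or six modes. These figures only evaluate the asymptotic formula.

### 6.3 Edge and tail

Since $Y\ge0$, the kernel lies entirely on one side of the unperturbed arrival time. For $\omega'<0$, the usual case in the deep ocean, all displaced energy arrives early.

We have $Y=0$ exactly when the walk makes no jump. The kernel therefore has an atom at its edge, of weight

$$p_0=\exp\Big(-\gamma\sum_{j\ne0}\Gamma_j\Big)\ge e^{-k^2Br}. \tag{34}$$

This fraction of the energy arrives with neither bias nor broadening. The ray kernel has no such atom.

The tail also differs. Choose $j\ne0$ with $\Gamma_j>0$. Consider the event that the walk makes exactly $M$ jumps, all of size $j$ and all in the middle third of the range. Its probability is $p_0(\gamma\Gamma_j/3)^M/M!$. On this event Eq. (29) gives $Y\ge M^2j^2r/(9k^2)$. Hence $\langle e^{\mu Y}\rangle=\infty$ for every $\mu>0$. In contrast, continuation of Eq. (31) shows that $\langle e^{\mu Y_{\rm ray}}\rangle$ is finite for $\mu<\pi^2/(2Br^2)$.

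### 6.4 Resolution of segments

At a fixed depth, each family $(\sigma,\sigma')$ of unperturbed arrivals is locally periodic in $T$ with period $2\pi\bar I$. By Eq. (28), scattering multiplies the $l$-th harmonic of this pattern by $\langle\exp(il\Delta T/\bar I)\rangle$. In the regime of the Corollary, continuation of Eq. (31) to imaginary $\mu$ gives the modulus of this factor as

$$\left(\frac{2y}{\sin^2\sqrt y+\sinh^2\sqrt y}\right)^{1/4},\qquad y=\frac{l\,|\omega'|Br^2}{2\bar I}. \tag{35}$$

The overlap criterion of [1] is a threshold on the same combination $|\omega'|Br^2/\bar I$. Equation (35) gives the contrast on both sides of that threshold.

The factor (35) tends to zero as $l\to\infty$. At fixed $\gamma$ the factor tends instead to $p_0$. Indeed, for given jump sizes $Y$ is a nonconstant polynomial in the ordered jump positions. The kernel apart from its atom is therefore absolutely continuous, and the Riemann–Lebesgue lemma applies.

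## 7. Summary and conclusion

We have derived the mean timefront from the one-way wave equation, without using a ray representation of the perturbed field. The result, Eq. (28), replaces the estimates of two moments in [1] by the complete shape of each segment, including its dependence on frequency. It confirms the ray formula for the bias and corrects the ray formula for the variance. It also shows that the kernel has an unshifted component and a tail heavier than any exponential.

The proof covers the regime (13), a Gaussian medium, refracted rays with $\omega'\ne0$, and depths away from the turning points. In this regime the first-order term $c_r^{-1}\int\delta n\,dr$ in the formula of [1] is of order $\epsilon^{1/2}$ and does not affect the limit. Our estimates require $\gamma\delta\to0$. We expect the Corollary to remain true for $k\gtrsim\epsilon^{-2/3}$, but have not proved this. Convergence in Eq. (28) is in $L^1$, so it does not by itself control the moments or far tails of the exact intensity. No comparison with simulations or measurements has been made.

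## Appendix. Properties of the unperturbed modes

Statement (M1) is the Bohr–Sommerfeld rule carried beyond leading order [13]. For a Schrödinger operator the expansion in terms of $I_m$ contains only even powers of $1/\kappa$. Statement (M2) is the WKB approximation between the turning points.

Statement (M3) is the correspondence between matrix elements and Fourier coefficients. Its remainder comes from the semiclassical action-angle theorem [14]. Near the family of closed rays there is a microlocally unitary Fourier integral operator that quantizes the map $(I,\theta)\mapsto(p,z)$. Up to errors smaller than any power of $1/\kappa$, it conjugates $L_\kappa$ to a function of $-i\kappa^{-1}\partial_\theta$, and it maps $(2\pi)^{-1/2}e^{i(m+1/2)\theta}$ to $\phi_m$ times a phase factor.

By Egorov's theorem [15], $f_a$ becomes a pseudodifferential operator on the circle with symbol $f_a(z(I,\theta))+O(1/\kappa)$, where the remainder is smooth in $\theta$. Its matrix elements are the Fourier coefficients of this symbol. With $\theta$ measured from $z_{\min}$, comparison with (M2) shows that the phase factors are, up to a common constant and an error $O(1/\kappa)$, smooth functions of $I_m$. They change the $j$-th element by a factor $1+O((1+|j|)/\kappa)$. This gives (M3).

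For (M4), note that $\partial_\kappa L_\kappa=-2\kappa^{-1}(L_\kappa-U)$, so $\|(\partial_\kappa L_\kappa)\phi_m\|\le C/\kappa$. By (M1), $E_m$ is separated from the rest of the spectrum by at least $c/\kappa$. First-order perturbation theory then gives $\|\partial_\kappa\phi_m\|\le C$.
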